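\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\numberwithin{equation}{section}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Polar cylinders in very general rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{The ground field is $\mathbb{C}$. We write $x_+=\max\{x,0\}$.}

\begin{document}

\begin{abstract}
On the blow up of the plane at $n\ge 9$ very general points, an ample divisor $dH-m(E_1+\cdots+E_n)$ has a polar cylinder if and only if $d>(n-4)m$. For an arbitrary ample divisor, we find the threshold up to four of its multiplicities. We also give a sharp bound for the codimension of the special configurations of points for which polar cylinders exist below the threshold.
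\end{abstract}

\sloppy
\maketitle

\section{Introduction}
\label{section:intro}

Consider a smooth projective rational surface $S$ with an ample $\mathbb{Q}$-divisor $A$.

\begin{definition}
A Zariski open subset of $S$ is a \emph{cylinder} if it is isomorphic to the product of $\mathbb{C}^1$ and an affine curve. A cylinder is \emph{$A$-polar} if its complement is the support of an effective $\mathbb{Q}$-divisor $D\sim_{\mathbb{Q}}A$.
\end{definition}

Polar cylinders were introduced by Kishimoto, Prokhorov and Zaidenberg, who proved

\begin{theorem}[{\cite[Corollary~3.2]{KPZ2}}]
\label{theorem:KPZ}
If $A$ is a $\mathbb{Z}$-divisor, then the affine cone
$$
V=\mathrm{Spec}\bigoplus_{k\ge 0}H^0\big(S,\mathcal{O}_S(kA)\big)
$$
has a non-trivial action of $\mathbb{C}_+$ if and only if there is an $A$-polar cylinder in $S$.
\end{theorem}

The main problem is then to decide which ample divisors have polar cylinders (see the survey \cite{CPPZ}). On smooth del Pezzo surfaces of degree at least $3$, all of them do, except for the multiples of $-K_S$ on cubic surfaces \cite{KPZ1,CPW1,CPW2}. For degrees $1$ and $2$, partial answers are given in \cite{CPW2,Perepechko,JKP}. For larger Picard rank, Cheltsov proved the following result, which answers a question of Ciliberto.

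\begin{theorem}[{\cite{Cheltsov}}]
\label{theorem:Cheltsov}
Assume that
\begin{equation}
\label{star}\tag{$\bigstar$}
\text{$S$ has no smooth rational curves of self-intersection less than $-1$.}
\end{equation}
Let $\mu$ be the least number for which $K_S+\mu A$ is pseudo-effective, and let $r_A$ be the dimension of the minimal face of the Mori cone containing $K_S+\mu A$. If $r_A+K_S^2\le 3$, then there are no $A$-polar cylinders in $S$.
\end{theorem}

The classes in this theorem lie in countably many linear subspaces of codimension at least $6$. This leaves

\begin{question}
\label{question}
Which ample divisors on a very general blow up of $\mathbb{P}^2$ have polar cylinders?
\end{question}

From now on, $f\colon S\to\mathbb{P}^2$ is the blow up of distinct points $P_1,\ldots,P_n$. Let $E_1,\ldots,E_n$ be the exceptional curves, and let $H$ be the pull back of a line. We number the points so that
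$$
A\sim_{\mathbb{Q}}dH-\sum_{i=1}^n m_iE_i,\qquad m_1\ge\cdots\ge m_n>0.
$$
The \emph{defect} of the points is $2n$ minus the transcendence degree over $\mathbb{Q}$ of the field generated by their affine coordinates. We call the points \emph{very general} if their defect is zero. In this case \eqref{star} holds by \cite[Proposition~2.4]{deFernex}. Composing $f$ with quadratic transformations, we can then always achieve that
$$
d\ge m_1+m_2+m_3.
$$
If this inequality holds, we say that $A$ is in \emph{reduced form}. Our main result is

\begin{theorem}
\label{theorem:main}
Let $n\ge 7$.
\begin{enumerate}
\item If $d>m_1+\cdots+m_{n-4}$, then $S$ contains an $A$-polar cylinder.
\item Suppose that the points are very general, $A$ is in reduced form, and
$$
\max\{d,4m_5\}\le m_5+\cdots+m_n.
$$
Then $S$ contains no $A$-polar cylinder.
\end{enumerate}
\end{theorem}

So, at least for $d\ge 4m_5$, a polar cylinder exists if $d$ exceeds the sum of the $n-4$ largest multiplicities, and only if $d$ exceeds the sum of the $n-4$ smallest ones. Since $d\ge 3m_5$ in reduced form, the inequality in (2) also holds whenever $d\le m_6+\cdots+m_n$. We do not determine what happens between the two bounds. For equal multiplicities the bounds coincide, and Question~\ref{question} has a complete answer.

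\begin{corollary}
\label{corollary:homogeneous}
Let $S$ be the blow up of $\mathbb{P}^2$ at $n\ge 9$ very general points, and let $A=dH-m(E_1+\cdots+E_n)$ be an ample $\mathbb{Z}$-divisor. The following are equivalent:
\begin{itemize}
\item $S$ contains an $A$-polar cylinder;
\item the affine cone $V$ has a non-trivial action of $\mathbb{C}_+$;
\item $d>(n-4)m$.
\end{itemize}
\end{corollary}

Here $A$ is in reduced form because $A^2>0$. Note that the threshold for $d/m$ is linear in $n$, while the threshold for ampleness has order $\sqrt{n}$.

Our method also applies to points in special position, and does not need \eqref{star}.

\begin{theorem}
\label{theorem:defect}
Let $P_1,\ldots,P_n$ be any distinct points, and let $c$ be their defect. If $S$ contains an $A$-polar cylinder, then
$$
m_1+\cdots+m_n<\max\{d+4m_1,\,9m_1\}+cm_1.
$$
\end{theorem}

The number $4$ in both theorems comes from the following curves.

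\begin{example}
\label{example:graphs}
For $e\ge 3$, let $\mathcal{J}_e$ be the family of plane curves $C$ that are given by $y=p(x)$ with $\deg p=e$, in affine coordinates on the complement of some line $L$. The curve $C$ has one singular point, and $L$ is its tangent line there. This flag depends on $3$ parameters and $p$ depends on $e+1$ parameters, so $\mathcal{J}_e$ is irreducible of dimension $e+4$.

Since the curves in $\mathcal{J}_e$ are irreducible, a general point of $C$ imposes a non-trivial condition on every positive-dimensional irreducible subfamily that contains $C$. Hence $C$ is isolated among the members of $\mathcal{J}_e$ that pass through $e+4$ general points of $C$. It follows that, for $n\ge e+4$, the $n$-tuples of distinct points of $C\setminus L$, where $C\in\mathcal{J}_e$, form a constructible subset of $(\mathbb{P}^2)^n$ of codimension $n-4-e$. This subset is defined over $\mathbb{Q}$.

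Take such a tuple, and let $A=dH-\sum E_i$ with $d>e$ and $de>n$. Denote proper transforms by tildes. For small $\epsilon>0$, all coefficients in
$$
A\sim_{\mathbb{Q}}(1+\epsilon)\widetilde{C}+(d-e-\epsilon e)\widetilde{L}+\epsilon\sum_{i=1}^nE_i
$$
are positive. The divisor $A$ is positive on each of these curves, and every other curve meets $\widetilde{L}$. So $A$ is ample, and $\mathbb{P}^2\setminus(C\cup L)\cong\mathbb{C}^1\times\mathbb{C}^*$ is an $A$-polar cylinder.
\end{example}

Theorem~\ref{theorem:defect} and Example~\ref{example:graphs} give

\begin{corollary}
\label{corollary:codimension}
Fix $d\in\mathbb{Q}$ with $4<d\le n-4$. The $n$-tuples of distinct points for which $dH-\sum E_i$ is ample and has a polar cylinder lie in a countable union of subvarieties of $(\mathbb{P}^2)^n$ of codimension at least $n-3-\lceil d\rceil$. If $d\ge\sqrt{n}+1$, this codimension is attained.
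\end{corollary}

The condition \eqref{star} alone is not enough for Theorem~\ref{theorem:main}(2).

\begin{example}
Take $n\ge 9$ points $(x_i,x_i^3)$ with $x_1,\ldots,x_n$ linearly independent over $\mathbb{Q}$. A smooth rational curve in $S$ of self-intersection less than $-1$ would be disjoint from the proper transform of the cubic $y=x^3$, and this would give a linear relation between the $x_i$. Thus \eqref{star} holds. By Example~\ref{example:graphs}, the divisor $dH-\sum E_i$ is ample and has a polar cylinder for every $d>n/3$.
\end{example}

The proof of Theorem~\ref{theorem:Cheltsov} uses singular anticanonical curves on del Pezzo surfaces. We use deformations instead. The boundary of a cylinder has at most one point where it is not a normal crossing curve, and its deformations are unobstructed. Since the boundary moves together with $P_1,\ldots,P_n$, each of its subcurves satisfies a parameter count. Integrating these counts over the level sets of the coefficients of a divisor, we obtain inequalities for the class of this divisor. Moving the points is a standard device in the study of Seshadri constants \cite{EL,deFernex}. Logarithmic deformations of open surfaces, and similar counts for cuspidal curves, appear in \cite{FZ,Orevkov}.

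The paper is organized as follows. Section~\ref{section:preliminaries} contains the parameter count. In Section~\ref{section:inequalities}, we derive three inequalities for divisors whose coefficients are at most $1$. In Section~\ref{section:proofs}, we prove Theorems~\ref{theorem:main} and \ref{theorem:defect}.

\section{Preliminaries}
\label{section:preliminaries}

Let $c$ be an integer that is not less than the defect of $P_1,\ldots,P_n$. Let $U$ be a cylinder in $S$, and let $\Omega=S\setminus U$. Then $\Omega$ is a connected curve. Its components generate $\mathrm{Pic}(S)$, because $\mathrm{Pic}(U)=0$. Hence, if $U$ is $A$-polar, it is also polar for all rational classes close to $A$.

We recall the well-known description of $\Omega$ (see \cite{KPZ1,Cheltsov}). The closures of the affine lines of the cylinder belong to a pencil with at most one base point. Let $\rho\colon\widehat{S}\to S$ be the minimal resolution of this pencil. Then $\widehat{S}$ has a $\mathbb{P}^1$-fibration, and $\rho^{-1}(\Omega)$ consists of a section and of components of fibers. So $\rho^{-1}(\Omega)$ is a tree of smooth rational curves with normal crossings.

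Let $P$ be the base point. If there is none, let $P$ be a general point of the section. Rooting the tree over $P$, we get the following properties.
\begin{itemize}
\item[(a)] All components of $\Omega$ are rational, and each has at most one branch at $P$. Away from $P$, the curve $\Omega$ has simple normal crossings, and any two components meet at most once.
\item[(b)] Each singular point of $\Omega$ other than $P$ can be assigned to a component that contains this point and does not contain $P$, with distinct points assigned to distinct components.
\end{itemize}

Blow up $P$, then all points of the proper transform of $\Omega$ in its first neighborhood, and then further points of the proper transform of $\Omega$ over $P$, until the total transform has simple normal crossings. Let $Y\to S$ be the resulting morphism, and let $\mathcal{K}$ be the set of points that we blew up. A point of $\mathcal{K}\setminus\{P\}$ is \emph{free} if it lies on one exceptional curve of these blow ups, and \emph{satellite} if it lies on two. Let $\F$ be the set of free points.

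For a reduced curve $\Gamma\subset\Omega$, let $\F(\Gamma)$ be the set of free points on its proper transforms. For a component $G$ of $\Omega$ with proper transform $\widetilde{G}\subset Y$, put
$$
k_G=-1-\widetilde{G}^2,\quad\text{so that}\quad -K_Y\cdot\widetilde{G}=1-k_G.
$$

\begin{lemma}
\label{lemma:count}
For every reduced curve $\Gamma\subset\Omega$, one has
$$
\sum_{G\subset\Gamma}k_G\le c+|\F(\Gamma)|+\min\{2,\mult_P\Gamma\}.
$$
The last term can be improved in two cases.
\begin{enumerate}
\item It can be replaced by $\min\{1,\mult_P\Gamma\}$ if $\Omega$ has a smooth component $E\not\subset\Gamma$ such that $P\in E$ and $E^2<0$.
\item It can be omitted if the points $P_1,\ldots,P_n,f(P)$ are distinct and have defect at most $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\to S$ be the blow up of the points of $\mathcal{K}$ that lie on $\Gamma$ and its proper transforms. Let $\Delta$ be the reduced exceptional divisor, and let $\Lambda$ be the sum of $\Delta$ and the proper transform of $\Gamma$. Then $\Lambda$ has simple normal crossings, and there is an exact sequence
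$$
0\to T_X(-\log\Lambda)\to T_X(-\log\Delta)\to\bigoplus_{G\subset\Gamma}\mathcal{O}_{\mathbb{P}^1}(-1-k_G)\to 0.
$$

We claim that $H^2(T_X(-\log\Lambda))=0$. The dual space is $H^0(\Omega_X^1(\log\Lambda)\otimes K_X)$. It embeds in $H^0(\Omega_{X'}^1(\log\Lambda')\otimes K_{X'})$, where $X'$ is a smooth completion of $U$ that dominates $X$ and $\widehat{S}$, and $\Lambda'=X'\setminus U$ has simple normal crossings. On a general fiber of the $\mathbb{P}^1$-fibration, the latter bundle is an extension of $\mathcal{O}(-3)$ by $\mathcal{O}(-2)$. This proves the claim.

Consider the natural maps
$$
H^1\big(T_X(-\log\Lambda)\big)\xrightarrow{\ \xi\ }H^1\big(T_X(-\log\Delta)\big)\xrightarrow{\ \zeta\ }H^1\big(T_S\big).
$$
The exact sequence gives
$$
\sum_{G\subset\Gamma}k_G\le\dim\operatorname{coker}\xi\le\dim\ker\zeta+\dim\operatorname{coker}(\zeta\xi).
$$

Suppose we blow up a point that lies on $r$ components of a simple normal crossing curve, and add the exceptional curve to its proper transform. The new logarithmic tangent sheaf has no higher direct images. Its direct image consists of the logarithmic vector fields that vanish at the point, so it has colength $2-r$ (cf. \cite[\S1]{FZ}). Therefore $\dim\ker\zeta\le 2+|\F(\Gamma)|$.

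The morphisms $X\to S\to\mathbb{P}^2$ and the components of $\Lambda$ are defined over a finitely generated field. Spread them out over a smooth $\mathbb{Q}$-variety $W$, so that they form the fiber at a complex point $o$ lying over the generic point. By generic smoothness, the differential of $W\to(\mathbb{P}^2)^n$ at $o$ has rank at least $2n-c$. The Kodaira--Spencer map $\bigoplus T_{P_i}\mathbb{P}^2\to H^1(T_S)$ is surjective. Thus the Kodaira--Spencer map $T_oW\to H^1(T_S)$ has cokernel of dimension at most $c$. This map factors through $\zeta\xi$, so
$$
\sum_{G\subset\Gamma}k_G\le c+|\F(\Gamma)|+2.
$$

If $\mult_P\Gamma\le 1$, then $\Gamma$ already has simple normal crossings. The same argument with $X=S$ gives $\sum(-1-G^2)\le c$, which is the required inequality in this case.

To prove (1), apply the inequality to $\Gamma+E$, and note that $k_E\ge 1+|\F(E)|$. In (2), we may assume that $P\in\Gamma$. Repeat the argument with $S$ replaced by its blow up at $P$. The logarithmic condition along a $(-1)$-curve does not change the cohomology of the tangent sheaf, so now $\dim\ker\zeta\le|\F(\Gamma)|$.
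\end{proof}

The inequality of the lemma and its refinement (1) do not involve $f$. We may therefore keep the same $c$ when we replace $f$ by another blow down to $\mathbb{P}^2$.

Let $B=\sum a_GG$ be an effective $\mathbb{R}$-divisor, where $G$ runs through the components of $\Omega$. Put $M=\mult_PB$. For $q\in\mathcal{K}$, let $b_q$ be the multiplicity at $q$ of the proper transform of $B$.

Adding up the proximity relations for one branch, we see that the sum of its multiplicities at the satellite points is one less than its multiplicity at $P$. By (a), this gives
\begin{equation}
\label{equation:satellite}
\sum_{s\ \mathrm{satellite}}b_s=M-\sum_{G\ni P}a_G.
\end{equation}
Since $-K_S\cdot B=\sum_{q\in\mathcal{K}}b_q+\sum(1-k_G)a_G$, we obtain
\begin{equation}
\label{equation:degree}
-K_S\cdot B=2M+\sum_{q\in\F}b_q+\sum_{G\not\ni P}a_G-\sum_G k_Ga_G.
\end{equation}

\begin{corollary}
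\label{corollary:smooth}
Suppose that $c=0$. Then $-K_S\cdot G\ge 1$ for every component $G$ of $\Omega$. If $G$ is a smooth component of a reduced curve $\Gamma\subset\Omega$, then
$$
-K_S\cdot\Gamma\ge 1+G\cdot(\Gamma-G).
$$
\end{corollary}

\begin{proof}
Take $B=\Gamma$, and let $r$ be the number of components of $\Gamma$ that do not contain $P$. By \eqref{equation:degree} and Lemma~\ref{lemma:count},
$$
-K_S\cdot\Gamma\ge M+\sum_{q\in\F(\Gamma)}(b_q-1)+r.
$$
This gives the first assertion. If $P\notin G$, the second assertion follows from the first one and (a). If $P\in G$, it follows from
$G\cdot(\Gamma-G)\le M-1+\sum_{q\in\F(G)}(b_q-1)+r$.
\end{proof}

For $q\in\F$, let $y_q$ be the local intersection number at $q$ of the proper transform of $B$ with the exceptional curve through $q$. It does not exceed the multiplicity of $B$ at the point that precedes $q$. The \emph{block} of $q$ consists of $q$ and of the satellite points whose last free predecessor is $q$. The blocks form a partition of $\mathcal{K}\setminus\{P\}$.

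\begin{lemma}
\label{lemma:block}
If $s$ runs through the block of $q$, then $y_q\le\sum b_s$ and $\sum b_s^2\le b_qy_q$.
\end{lemma}

\begin{proof}
The number $y_q$ is the sum of $b_s$ over the points of the block that lie on the proper transforms of the exceptional curve through $q$. This gives the first inequality.

Let two smooth germs cross transversally at a point, and let $x$ and $x'$ be their local intersection numbers with an effective divisor that contains neither of them. Blow up this point, and then any finite sequence of nodes of the total transforms of the two germs. We claim that the squares of the multiplicities of the divisor at these points add up to at most $xx'$. Indeed, if $b$ is the first multiplicity, then by induction the sum is at most
$$
b^2+(x-b)b+(x'-b)b=xx'-(x-b)(x'-b)\le xx'.
$$
Apply this to the exceptional curve through $q$ and a general germ at $q$.
\end{proof}

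The last lemma of this section is a weak form of the usual obstruction to cylinders (see \cite[Lemma~2.7]{Cheltsov}).

\begin{lemma}
\label{lemma:mult}
If $K_S+B$ is pseudo-effective and all $a_G\le 1$, then $M>1$.
\end{lemma}

\begin{proof}
Let $\widehat{B}$ be the proper transform of $B$ on $\widehat{S}$, and let $F$ be a general fiber. If $M\le 1$, then $K_{\widehat{S}}+\widehat{B}-\rho^*(K_S+B)$ is effective. Hence $\rho^*(K_S+B)\cdot F\le(K_{\widehat{S}}+\widehat{B})\cdot F\le-1$. This is impossible, because $F$ is nef.
\end{proof}

\section{Three inequalities}
\label{section:inequalities}

We keep the notation of Section~\ref{section:preliminaries}, and assume in this section that $0\le a_G\le 1$ for all $G$. The three inequalities are Lemmas~\ref{lemma:1}, \ref{lemma:2} and \ref{lemma:3}.

For $\tau>0$, let $\Gamma_\tau$ be the sum of the components with $a_G\ge\tau$. Let $a$ be the largest coefficient of a component through $P$. Let $a'$ be the largest $\tau$ such that $\Gamma_\tau$ is singular at $P$, with $a'=0$ if there is no such $\tau$. Then
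$$
a'\le a\le 1,\qquad a+a'\le M.
$$
For a real number $N\ge 1$, put
$$
\phi_N(x)=x(N+1-x),\qquad Q_N=-(N+1)K_S\cdot B-B^2+cN.
$$
The function $\phi_N$ increases on $[0,1]$, and $\phi_N(1)=N$.

\begin{lemma}
\label{lemma:1}
The following assertions hold.
\begin{enumerate}
\item If $N\ge\max\{1,M\}$, then
$$
Q_N\ge 2(N+1)M-M^2-aM+\sum_Ga_G^2+a\sum_{G\ni P}a_G-\phi_N(a)-\phi_N(a').
$$
If $\Omega$ has a smooth component $E\ni P$ with $E^2<0$, then $a'$ can be replaced here by $a_E$. Under the assumption of Lemma~\ref{lemma:count}(2), the last two terms can be omitted.
\item If $M\ge 2$ and $b_q\le\nu\le 2$ for all $q\in\F$, then
$$
Q_2\ge 4+(M-2)(4-M-\nu).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Computing $B^2$ on $Y$, and using (b) and Lemma~\ref{lemma:block}, we get
$$
B^2\le M^2+\sum_{q\in\F}b_qy_q-\sum_G(1+k_G)a_G^2+2\sum_{G\not\ni P}a_G.
$$
Together with \eqref{equation:degree}, this gives, for every $N\ge 1$,
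$$
Q_N\ge cN+2(N+1)M-M^2+\sum_Ga_G^2+\sum_{q\in\F}b_q(N+1-y_q)-\sum_Gk_G\phi_N(a_G).
$$
Let $a_q$ be the largest coefficient of a component whose proper transform contains $q$. Applying Lemma~\ref{lemma:count} to all curves $\Gamma_\tau$, we get
\begin{align*}
\sum_Gk_G\phi_N(a_G)&=\int_0^1\phi_N'(\tau)\sum_{G\subset\Gamma_\tau}k_G\,d\tau\\
&\le cN+\phi_N(a)+\phi_N(a')+\sum_{q\in\F}\phi_N(a_q).
\end{align*}
The two refinements in (1) follow by using the two refinements of Lemma~\ref{lemma:count} at this step, the first one for $\tau>a_E$. Put $t_q=b_q-a_q\ge 0$. We obtain
\begin{equation}
\label{equation:master}
Q_N\ge 2(N+1)M-M^2+\sum_Ga_G^2-\phi_N(a)-\phi_N(a')+\sum_{q\in\F}T_q,
\end{equation}
where
$$
T_q=(N+1)t_q-b_qy_q+a_q^2=t_q(N+1-y_q-a_q)-a_q(y_q-b_q).
$$

If $y_q\le N$, then $T_q\ge-a(y_q-b_q)$. By Lemma~\ref{lemma:block}, the difference $y_q-b_q$ is at most the sum of $b_s$ over the satellite points in the block of $q$. Since $y_q\le M$ for all $q$, assertion (1) follows from \eqref{equation:master} and \eqref{equation:satellite}.

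Let us prove (2), so that $N=2$. Let $\F_1$ be the set of points of $\mathcal{K}$ in the first neighborhood of $P$, and take $p\in\F_1$. Every free point $q\ne p$ over $p$ has $y_q\le b_p\le 2$. Apply \eqref{equation:satellite} to the germ of the proper transform of $B$ at $p$. It shows that the sum of $y_q-b_q$ over these points $q$ is at most $t_p$. Hence
$$
\sum_{q\in\F}T_q\ge\sum_{p\in\F_1}\big((3-a)t_p-b_py_p+a_p^2\big).
$$
Let $\beta=\max_{p\in\F_1}b_p$, so that $a\le\beta\le\nu$. We have $\sum_{p\in\F_1}y_p=M$, and $a_p=a$ for some $p$. Thus the last sum is at least $(3-a)(\beta-a)-\beta M+a^2$. Now \eqref{equation:master} gives
\begin{align*}
Q_2&\ge 6M-M^2-9a+5a^2+\beta(3-a-M)\\
&=4+(M-2)(4-M-\nu)+(1-a)(4-5a+\beta)+(\nu-\beta)(M-2).
\end{align*}
The last two terms are non-negative.
\end{proof}

\begin{lemma}
\label{lemma:2}
The following assertions hold.
\begin{enumerate}
\item If $1\le M\le 2$, then $Q_M\ge M+M^2/2$.
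\item If $M\ge 2$, then $\sigma=Q_M-(M^2-M+2)$ is non-negative. Moreover, let $L$ be a smooth component of $\Omega$ through $P$. Then $\sigma\ge a_L$, and $\sigma>1/4$ if $L^2<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a component $G_0\ni P$ with coefficient $a$, and put
$$
\Psi(x)=M^2+2M-(3M+2)x+4x^2.
$$
Lemma~\ref{lemma:1}(1) gives
\begin{equation}
\label{equation:Psi}
Q_M\ge\Psi(a)+\phi_M(a)-\phi_M(a')+\sum_{G\ni P,\ G\ne G_0}a_G(a_G+a).
\end{equation}

Suppose that $1\le M\le 2$. Then $\Psi$ decreases on $[0,M/2]$, and $\Psi(M/2)=M+M^2/2$. This proves (1) for $a\le M/2$. If $a\ge M/2$, we use $a'\le M-a\le 1$ to get
$$
Q_M\ge M^2+M-3Ma+4a^2=M+M^2/2+(2a-M)(2a-M/2),
$$
which proves (1) in this case too.

Suppose that $M\ge 2$. Then $\phi_M(a)-\phi_M(x)\ge a-x$ for $0\le x\le a$, and
$$
\Psi(a)-(M^2-M+2)=(1-a)(3M-2-4a)\ge 4(1-a)^2.
$$
So $\sigma\ge 0$. Note also that $x(x+a)+(1-a)^2\ge x$ for all real $x$.

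If we can choose $G_0\ne L$, then \eqref{equation:Psi} gives $\sigma\ge a_L+3(1-a)^2$. Otherwise $a_L=a$. Since $L$ is smooth, the number $a'$ is then either zero or the coefficient of another component through $P$. Thus $\sigma\ge(a-a')+a'+3(1-a)^2$, which is the same bound.

Finally, let $L^2<0$. If $a_L<a$, we may replace $a'$ by $a_L$ in \eqref{equation:Psi}, and this adds $a-a_L$ to the bound. In all cases, we get $\sigma\ge a+3(1-a)^2\ge 11/12$.
\end{proof}

We now compare these bounds with the class of $B$. In the rest of this section, the numbers $d$ and $m_i$ refer to $B$:
$$
B\equiv dH-\sum_{i=1}^nm_iE_i.
$$
We assume that all $m_i\ge 0$, but we do not order them. Put
\begin{gather*}
w=\sum_{i=1}^n\min\{1,m_i\},\qquad \eta=w-d-4-c,\\
h=d-M,\qquad R=\sum_{i=1}^n(m_i-1)(m_i-M)_+.
\end{gather*}
By definition,
\begin{equation}
\label{equation:class}
Q_N=3(N+1)d-d^2-\sum_{i=1}^n\phi_N(m_i)+cN.
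\end{equation}
If $M\ge 1$, then $\phi_M(x)\ge M\min\{1,x\}-(x-1)(x-M)_+$ for $x\ge 0$. Hence
\begin{equation}
\label{equation:upper}
\begin{aligned}
Q_M&\le 3(M+1)d-d^2-M(w-c)+R\\
&=M^2-M+2-(h-1)(h-2)-M\eta+R.
\end{aligned}
\end{equation}
For $M\ge 2$, this reads
\begin{equation}
\label{equation:key}
\sigma+M\eta+(h-1)(h-2)\le R.
\end{equation}

\begin{lemma}
\label{lemma:3}
If $M\ge 2$ and $0\le m_i\le M$ for all $i$, then $w\le d+4+c$.
\end{lemma}

\begin{proof}
Suppose that $\eta>0$. Since $R=0$, it follows from \eqref{equation:key} that $1<h<2$, $\sigma<1/4$ and $\sigma<2-h$. By Lemma~\ref{lemma:2}, every smooth component of $\Omega$ through $P$ has non-negative self-intersection, and its coefficient is less than $2-h$.

Assume that $P\notin E_j$ for $j\ne i$. Consider the line through $P_i$ whose proper transform contains $P$, and let $u$ be its coefficient in $f_*B$. B\'ezout's theorem gives $(m_i-u)+(M-u)\le d-u$, so that
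$$
m_i\le h+u<2.
$$
If $P\in E_i$, then $E_i\not\subset\Omega$ and $m_i\ge M\ge 2$, which is a contradiction. Thus $P$ lies on none of the curves $E_i$, and $m_i<2$ for all $i$.

Now decrease the coefficients of the lines through $f(P)$, one line after another, until either $M=2$ or no such line is left. Each of these lines contains at most one point $P_i$, because its proper transform has non-negative self-intersection. So $h$ does not change and $\eta$ does not decrease. If some $m_i$ becomes negative, then the coefficient of $E_i$ is at least $-m_i$, and we decrease this coefficient to make $m_i=0$. We keep the old notation for the new divisor. It has $M\ge 2$, $1<h<2$, $0\le m_i<2$ and $\eta>0$.

We claim that
\begin{equation}
\label{equation:window}
Q_2\ge 4+(M-2)(4-d).
\end{equation}
If $M=2$, this follows from Lemma~\ref{lemma:2}. If no line through $f(P)$ is left, then $b_q\le h$ for all $q\in\F$ by B\'ezout's theorem, and we apply Lemma~\ref{lemma:1}(2) with $\nu=h$.

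Note that $d-3>M-2\ge 0$ and $\phi_2(m_i)\ge\phi_2(\min\{1,m_i\})\ge 2\min\{1,m_i\}$. If $d\ge 4$, then \eqref{equation:class} gives
$$
Q_2\le 4+(d-3)(4-d)-2\eta,
$$
which contradicts \eqref{equation:window}. So $d=3+z$ with $0<z<1$, and $w>7+c+z$. The function $\phi_2$ is concave and strictly increasing on $[0,1]$, and $7+c$ is an integer. Therefore $\sum\phi_2(m_i)>2(7+c)+\phi_2(z)$, and
$$
Q_2<9d-d^2-14-z(3-z)=4.
$$
This again contradicts \eqref{equation:window}.
\end{proof}

\section{The proofs}
\label{section:proofs}

We begin with the construction of cylinders. Related constructions on del Pezzo surfaces can be found in \cite{CPW2} and \cite[Proposition~3.1]{JKP}.

\begin{proof}[Proof of Theorem~\ref{theorem:main}(1)]
Suppose first that the points are very general, and put $e=n-4$. By Example~\ref{example:graphs}, they lie on a curve $C\in\mathcal{J}_e$, with $P_i=(x_i,p(x_i))$. Let $L_i$ be the line $x=x_i$.

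Take a rational number $m$ slightly larger than $m_{e+1}$ and different from all $m_i$. Put $I=\{i\mid m_i>m\}$ and
$$
\lambda=d-em-\sum_{i\in I}(m_i-m).
$$
Then $\lambda$ is close to $d-m_1-\cdots-m_e$, so it is positive. We have
$$
A\sim_{\mathbb{Q}}m\widetilde{C}+\lambda\widetilde{L}+\sum_{i\in I}(m_i-m)\widetilde{L}_i+\sum_{i\notin I}(m-m_i)E_i.
$$
Blow up $\mathbb{P}^2\setminus L$ at the points $P_i$ with $i\in I$, and remove the proper transforms of the corresponding lines $L_i$. The result is an affine plane with coordinates $x$ and
$$
v=\frac{y-p(x)}{\prod_{i\in I}(x-x_i)}.
$$
The proper transform of $C$ is the line $v=0$, and it contains the remaining points. Thus the complement of the support of our divisor is $\mathbb{C}^1\times\mathbb{C}^*$.

For arbitrary points, we use the standard specialization of derivations. Scale $A$ so that it is integral and $H^1(S,\mathcal{O}_S(kA))=0$ for $k\ge 1$. Extend the $P_i$ to points of $\mathbb{P}^2(\mathbb{C}[[t]])$ whose coordinates are algebraically independent, and blow them up. The class $A$ is relatively ample. Its section ring $\mathcal{R}$ is a finitely generated $\mathbb{C}[[t]]$-algebra with free graded pieces, and $\mathcal{R}/t\mathcal{R}=\mathbb{C}[V]$.

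The algebraic closure of $\mathbb{C}((t))$ is isomorphic to $\mathbb{C}$ as a field. So, after replacing $t$ by a root, the ring $\mathcal{R}[t^{-1}]$ has a non-zero locally nilpotent derivation over $\mathbb{C}((t))$, by the first case and Theorem~\ref{theorem:KPZ}. Multiplied by a suitable power of $t$, this derivation preserves $\mathcal{R}$ and is non-zero modulo $t$. It remains to apply Theorem~\ref{theorem:KPZ} to $V$.
\end{proof}

In the other two proofs, we replace a polar divisor by a divisor whose coefficients are at most $1$, and then apply Section~\ref{section:inequalities}.

\begin{proof}[Proof of Theorem~\ref{theorem:defect}]
Scale $A$ so that $m_1=1$. Suppose that $U$ is an $A$-polar cylinder and the required inequality fails. After decreasing $d$ slightly, we have $\sum m_i>d+4+c$ and $\sum m_i\ge 9+c$. Let $D\sim_{\mathbb{Q}}A$ be an effective divisor with support $\Omega$.

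Replace by $1$ all coefficients of $f_*D$ that exceed $1$, and call the result $\overline{B}$. Then $\mu_i=\mult_{P_i}\overline{B}\ge m_i$. Put
$$
B=f^*\overline{B}-\sum_{i=1}^n\min\{1,\mu_i\}E_i.
$$
If $\mu_i>1$, then $E_i\subset\Omega$. So $B$ is effective and supported in $\Omega$. From now on, $d$, $m_i$, $w$ and $\eta$ refer to $B$. We have $0<m_i\le 1$, $\eta>0$ and $w\ge 9+c$.

Suppose that all $\mu_i\le 2$. Then all coefficients of $B$ are at most $1$, and $M<2$ by Lemma~\ref{lemma:3}. If $1\le M<2$, then Lemma~\ref{lemma:2}(1) and \eqref{equation:upper} give
$$
M+\frac{M^2}{2}\le 3(M+1)d-d^2-9M\le\frac{9}{4}(M-1)^2\le\frac{9}{16}M^2,
$$
which is false. If $M<1$, then $\phi_1(a)+\phi_1(a')\le 2M$. In this case, Lemma~\ref{lemma:1}(1) and \eqref{equation:class} give
$$
0<\sum_Ga_G^2\le Q_1\le 6d-d^2-9\le 0,
$$
which is also false.

Thus $\mu_j>2$ for some $j$. Contract $E_j$. The new surface still contains $U$, and the boundary of $U$ has multiplicity at least $3$ at the image of $E_j$. By (a), this image is the point $P$ of the new surface. The index $j$ is unique, since otherwise we could produce two such points. So the image of $B$ has coefficients at most $1$, and it has $M>2$, $R=0$ and $\eta>-1$.

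The assumption of Lemma~\ref{lemma:count}(2) holds on the new surface. Hence Lemma~\ref{lemma:1}(1) and \eqref{equation:upper} give
$$
M^2+2M-aM+2a^2\le Q_M\le M^2+\frac{9}{4}.
$$
This is impossible, because $2M-aM+2a^2\ge 4-2a+2a^2\ge 7/2$.
\end{proof}

It remains to prove Theorem~\ref{theorem:main}(2). Here $c=0$, and the assumed inequality implies that $n\ge 8$. Suppose that there is an $A$-polar cylinder $U$. Replacing $A$ by $A-\epsilon K_S$ and scaling, we may assume that
\begin{equation}
\label{equation:A}
m_5=1,\qquad m_5+\cdots+m_n>d,\qquad m_5+\cdots+m_n\ge 4.
\end{equation}
The class $(d-3)H-\sum_{i\le 4}(m_i-1)E_i$ is nef. Indeed, since $A$ is in reduced form, this class is non-negative on the ten lines of the quintic del Pezzo surface obtained by blowing up $P_1,\ldots,P_4$. It differs from $K_S+A$ by $\sum_{i\ge 6}(1-m_i)E_i$. Hence every $(-1)$-curve $E$ with $A\cdot E<1$ is one of $E_6,\ldots,E_n$.

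Let $D\sim_{\mathbb{Q}}A$ be an effective divisor with support $\Omega$. Let $\mathcal{D}$ be the set of $\mathbb{R}$-divisors $B$ such that $0\le B\le D$ and
$$
B\cdot E\ge\min\{1,A\cdot E\}\quad\text{for every $(-1)$-curve $E$.}
$$
This set is compact and contains $D$. Choose $B\in\mathcal{D}$ with the least sum of coefficients.

\begin{lemma}
\label{lemma:minimal}
The divisor $B$ is nef and big. For each of its components $G$, there is a $(-1)$-curve $E$ such that $G\cdot E>0$ and $B\cdot E\le 1$.
\end{lemma}

\begin{proof}
By Corollary~\ref{corollary:smooth}, every component of $B$ of negative self-intersection is a $(-1)$-curve. So $B$ is nef. If $B^2=0$, then a component $G$ has $B\cdot G=0$ and $G^2=0$. It is then a fiber of a conic bundle, and $B$ is trivial on a $(-1)$-curve in a singular fiber. This is impossible, so $B^2>0$.

By the Hodge index theorem, only finitely many $(-1)$-curves $E$ have $B\cdot E$ below a given bound, and the ratio $|G\cdot E|/(1+B\cdot E)$ is bounded on the set of $(-1)$-curves. If the second assertion failed, we would therefore have $B-\epsilon G\in\mathcal{D}$ for small $\epsilon>0$.
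\end{proof}

If $B$ is not in reduced form, a quadratic transformation decreases $H\cdot B$. This process stops by the Hodge index theorem, and it keeps the blown up points distinct by \eqref{star}. So we may change $f$ to get
$$
B\equiv dH-\sum_{i=1}^nm_iE_i,\qquad m_1\ge\cdots\ge m_n>0,\qquad d\ge m_1+m_2+m_3.
$$
From now on, all notation refers to $B$ and to the new morphism $f$. The new $d$ does not exceed the old one. Furthermore, $(1-B\cdot E)_+\le(1-A\cdot E)_+$ for every $(-1)$-curve $E$. Using \eqref{equation:A} and the description of the $(-1)$-curves with $A\cdot E<1$, we conclude that
\begin{equation}
\label{equation:B}
m_5\ge 1,\qquad w>d+4,\qquad w\ge 8.
\end{equation}

Put $z=d-3$ and $x_i=(m_i-1)_+$, so that $z\ge x_1+x_2+x_3$. Then $\sum x_i\le 3z$. This is clear if at most nine of the $x_i$ are positive. Otherwise $w\ge 9$, and it follows from $\sum m_i<3d$, which holds by Corollary~\ref{corollary:smooth}. Consequently, for any $p_1\ge\cdots\ge p_n\ge 0$,
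\begin{equation}
\label{equation:product}
\sum x_ip_i\le x_1(p_1-p_3)+x_2(p_2-p_3)+3zp_3\le z(p_1+p_2+p_3).
\end{equation}
Let $\Theta=zH-\sum x_iE_i$. Taking $p_i=x_i$, we get $\Theta^2\ge 0$. Since $\Theta\cdot H\ge 0$, the class $\Theta$ is pseudo-effective, and so is
\begin{equation}
\label{equation:adjoint}
K_S+B\equiv\Theta+\sum_{i=1}^n(1-m_i)_+E_i.
\end{equation}

If two distinct $(-1)$-curves $E$ and $E'$ meet, then $E+E'$ is nef, so $B\cdot(E+E')\ge 2$. Together with Lemma~\ref{lemma:minimal}, this shows that
\begin{equation}
\label{equation:exceptional}
\text{$m_i\ge 1$ whenever $E_i$ is a component of $B$.}
\end{equation}

\begin{lemma}
\label{lemma:coefficients}
All coefficients of $B$ are at most $1$.
\end{lemma}

\begin{proof}
Suppose that a component $G$ has coefficient $b>1$. We first find a conic bundle with fiber $F$ such that
$$
B\cdot F=2,\qquad G\cdot F>0,\qquad \Theta\equiv tF\ \text{for some}\ t\ge 0.
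$$

Suppose that $\Theta\equiv 0$. Then $d=3$ and $m_1=\cdots=m_5=1$. If $G=E_j$, then $m_j=1$ by \eqref{equation:exceptional}, and we take $F=H-E_j$. Otherwise, we can take $F=H-E_i$ for some $i\le 3$, because $P_1$, $P_2$ and $P_3$ are not collinear.

Suppose that $\Theta\not\equiv 0$. Take $E$ as in Lemma~\ref{lemma:minimal}. Since $B\cdot E\le 1<b$, the curve $E$ is a component of $B$. So it meets another $(-1)$-curve $E'$ with $B\cdot E'\le 1$. Then $F=E+E'$ is nef and $(K_S+B)\cdot F=0$. By \eqref{equation:adjoint}, the class $F$ is orthogonal to $\Theta$ and to all $E_i$ with $m_i<1$. The Hodge index theorem now gives $F^2=0$ and $\Theta\equiv tF$ with $t>0$. Moreover, every $(-1)$-curve $E''$ with $F\cdot E''>0$ satisfies $B\cdot E''\ge 1+tF\cdot E''$. If $G\cdot F=0$, then $G=E'$, and $B-\epsilon F\in\mathcal{D}$ for small $\epsilon>0$. This contradicts the choice of $B$, so $G\cdot F>0$.

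Since $B\cdot F=2$, the curve $G$ is a section. Every other component $G'$ with coefficient greater than $1$ lies in a fiber, so $G\cdot G'\le 1\le-K_S\cdot G'$. Define $\Gamma_\tau$ as in Section~\ref{section:inequalities}. Using Corollary~\ref{corollary:smooth}, we get
$$
-K_S\cdot\Gamma_\tau\ge
\begin{cases}
1+G\cdot(\Gamma_\tau-G)&\text{if }0<\tau\le 1,\\
G^2+2+G\cdot(\Gamma_\tau-G)&\text{if }1<\tau\le b,\\
G\cdot\Gamma_\tau&\text{if }\tau>b.
\end{cases}
$$
Integrating over $\tau$, we obtain
$$
-K_S\cdot B\ge 1+(b-1)(G^2+2)+G\cdot(B-bG)=2b+1+G\cdot(K_S+B).
$$
By \eqref{equation:adjoint} and \eqref{equation:exceptional}, the right-hand side exceeds $3+t$, while $-K_S\cdot B=9+2t-w$. Thus $w<6+t\le 6+z=d+3$, which contradicts \eqref{equation:B}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{theorem:main}(2)]
By Lemma~\ref{lemma:coefficients}, the results of Section~\ref{section:inequalities} apply to $B$. We have $\eta>0$ by \eqref{equation:B}, and $M>1$ by Lemma~\ref{lemma:mult}. Put $p_i=(m_i-M)_+$. Then $R\le z(p_1+p_2+p_3)$ by \eqref{equation:product}.

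\emph{Case 1: $M\le 2$.} Put $\mu=M-1\in(0,1]$. Then $p_1+p_2+p_3\le(z-\mu)_+$, so Lemma~\ref{lemma:2}(1) and \eqref{equation:upper} give
$$
M(w-8)+\frac{M^2}{2}\le 3\mu z-z\min\{z,\mu\}.
$$
The right-hand side is strictly increasing in $z$, and it equals $2\mu z$ for $z\ge 1$. If $z<1$, it is less than $2\mu\le M^2/2$, which contradicts $w\ge 8$. If $z\ge 1$, we use $w-8>z-1$ to get $(2-M)(z-M/2)<0$, which is false.

So $M>2$. Then $m_1>M$ by Lemma~\ref{lemma:3}, and two cases remain.

\emph{Case 2: $2<M<m_1\le h$.} If $p_3>0$, then $d>3M$ and
$$
R\le(d-3)(d-3M)=(h-1)(h-2)-(Md+M^2-6M+2)\le(h-1)(h-2).
$$
If $p_3=0$, then $p_1+p_2\le\max\{m_1-M,d-2M\}\le h-2$, and again
$$
R\le(m_1-1)(p_1+p_2)\le(h-1)(h-2).
$$
This contradicts \eqref{equation:key}, because $\eta>0$.

\emph{Case 3: $2<M<m_1$ and $m_1>h$.} Put $\alpha=d-m_1$. Then $M>\alpha\ge m_2+1\ge 2$. Let $\Phi$ be the member of the pencil $|H-E_1|$ that contains $P$. It is the proper transform of a line, possibly together with one curve $E_j$, where $j\ge 2$. Since $B\cdot\Phi=\alpha$, the components of $B$ outside $\Phi$ contribute at most $\alpha$ to $M$. We can therefore decrease the coefficients of the components of $\Phi$ to get an effective divisor $B'$ with $M'=\alpha$. Here primes denote the numbers attached to $B'$.

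Decreasing the coefficient of the line by $u\le 1$ decreases $d$, $m_1$ and at most one other multiplicity $m_j$ by $u$. Decreasing the coefficient of $E_j$ increases $m_j$ by at most $1$. Since $m_1'>1$, we get $\eta'\ge\eta>0$. We also have $m_1'=d'-\alpha=h'$, and $0\le m_i'\le M'$ for $i\ge 2$, where the lower bound follows from \eqref{equation:exceptional}.

If $h'\le M'$, this contradicts Lemma~\ref{lemma:3}. If $h'>M'$, then
$$
R'=(h'-1)(h'-M')\le(h'-1)(h'-2),
$$
which contradicts \eqref{equation:key}. This completes the proof.
\end{proof}

\end{document}
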